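\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[compress]{cite}

\def\eq#1{{Eq.~(\ref{#1})}}
\def\fa{{\mathsf{a}}}
\def\fb{{\mathsf{b}}}
\def\fc{{\mathsf{c}}}
\def\fd{{\mathsf{d}}}

\title{How many families of observers are needed to obtain Einstein's equations from holographic equipartition?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Padmanabhan has rewritten Einstein's equations as a law which relates the change of gravitational momentum to the departure from holographic equipartition. The equivalence, and its extension to Lanczos-Lovelock gravity, rest on imposing the law for all foliations. I prove that, for conserved matter, \textit{it is enough to impose the law locally for seven generic foliations}. No symmetry, energy condition or initial condition is used. The number is optimal: no six foliations allow a local reconstruction of the field equations and, in the analytic case, any six admit an exact counterexample. If the fields are known to obey some deterministic evolution equation, one generic foliation is enough. For Lanczos-Lovelock gravity in $D$ dimensions, seven is replaced by $D(D-1)/2+1$.
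\end{abstract}

The answer given in the literature is \textit{all of them}. Padmanabhan \cite{tp,grtd} showed that Einstein's equations are equivalent to the law
\begin{equation}
\int_\mathcal{V}\frac{d^3x}{8\pi}\,h_{ab}\pounds_\xi p^{ab}=\frac12\, T_{\rm avg}\,(N_{\rm bulk}-N_{\rm sur})
\label{law}
\end{equation}
imposed for every spacelike foliation $t=$ constant. Chakraborty and Padmanabhan \cite{cp} extended this to Lanczos-Lovelock gravity, again using every foliation. I will show that, for conserved matter, the answer is \textit{seven}. Let $\Delta[t]$ be the residual of the law, that is, the left side of \eq{law} minus the right side, per unit volume. Then seven generic foliations reconstruct all ten field equations through an identity
\begin{equation}
G_{ab}-8\pi T_{ab}=\sum_{I=1}^{7}Q^I_{ab}\,\Delta[t_I],
\label{main}
\end{equation}
where the $Q^I_{ab}$ are linear differential operators which do not depend on the matter. Six foliations never do.

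In \eq{law}, $t$ is a time function, by which I mean a function with timelike gradient.\footnote{The signature is $(-+++)$ and $G=c=\hbar=k_B=1$. Latin indices refer to spacetime and Greek indices to space. All fields are smooth, and ``conserved'' means $\nabla_aT^{ab}=0$. A property is \textit{generic} if it holds on a countable intersection of open dense sets in the Whitney $C^\infty$ topology. Such a set is dense \cite{gg}, and the time functions form an open set in this topology.} The observers have velocity $u_a=-N\nabla_at$ and acceleration $a_\alpha=D_\alpha\ln N$, and $\xi^a=Nu^a$. The slices have metric $h_{ab}$, extrinsic curvature $K_{ab}=-\pounds_\xi h_{ab}/2N$ and momentum $p^{ab}=\sqrt h\,(Kh^{ab}-K^{ab})$. For a compact region $\mathcal V$ of a slice, with outward normal $r_\alpha$, the two terms on the right of \eq{law} are the signed energies
\begin{equation}
\frac12T_{\rm avg}N_{\rm sur}=\oint_{\partial\mathcal V}d^2x\sqrt\sigma\,\frac{Nr_\alpha a^\alpha}{4\pi},\qquad
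\frac12T_{\rm avg}N_{\rm bulk}=\int_\mathcal{V}d^3x\sqrt h\;2N\bar T_{ab}u^au^b,
\label{energies}
\end{equation}
with $\bar T_{ab}=T_{ab}-\frac12g_{ab}T$. I say that a foliation \textit{obeys the law} if \eq{law} holds for all such regions, as in Eq.~(8) of \cite{tp}. The results are the following.

\medskip
\noindent(A) \textit{Let $M$ be a four-dimensional spacetime which admits a time function. For generic time functions $t_1,\dots,t_7$ there are operators $Q^I_{ab}$ of order at most $12$, with smooth coefficients on an open dense set $M_0\subset M$, such that \eq{main} holds on $M_0$ for every conserved $T_{ab}$. Hence, on any open subset of $M$, a conserved $T_{ab}$ satisfies Einstein's equations if and only if these seven foliations obey the law.}

\medskip
\noindent(B) \textit{Take any six time functions on any four-dimensional spacetime, and any non-empty open set $U$. There are an event $p\in U$ and a conserved $T_{ab}$ near $p$ such that Einstein's equations fail at $p$, while the six residuals vanish to infinite order at $p$. So there is no six-term identity like \eq{main}, of any order, on any open set. If the metric and the time functions are analytic, the six residuals can be made to vanish identically near $p$.}

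\medskip
\noindent(C) \textit{Suppose that, in some coordinates, $g_{ab}$ and $T_{ab}$ are prescribed smooth functions of $x$, of finitely many fields $\psi$ and of finitely many of their derivatives. Suppose also that $\partial_0\psi=F(x,\psi,\partial_\alpha\psi)$ for a prescribed smooth $F$. Then a generic function $t$, chosen once for all solutions, has the following property. Every local solution for which $t$ is a time function obeying the law satisfies Einstein's equations.}
\medskip

The foliations in (A) are chosen with knowledge of the metric but not of the matter. In (C) the metric may itself be one of the unknown fields.

Let me place these statements in context before proving them. The usual passage from observers to field equations uses the fact that a symmetric tensor is determined by its values on unit timelike vectors (see e.g.\ \cite{dupre}). This is linear algebra at one event, as is the counting of test bodies in a gravitational compass \cite{compass}, and it needs ten observers. It is also classical that the Bianchi identity propagates four of the field equations, but only if they are first imposed on an initial surface. Neither argument gives (A), which uses the integrability conditions between different foliations. To control these conditions I count Taylor coefficients, an idea familiar from Hilbert's thirteenth problem \cite{hilbert} and from Einstein's ``strength'' of a system of equations \cite{einstein}. The closest general result is Gromov's theorem that generic underdetermined linear operators have differential right inverses \cite{gromov}. That statement varies the coefficients freely, whereas ours are tied to a given metric and to seven gradients.

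The first step is to compute the residual. The trace $h_{ab}p^{ab}$ equals $2\sqrt hK$, and the Raychaudhuri identity reads $\pounds_\xi K=-D^2N+N(K_{ab}K^{ab}+R_{ab}u^au^b)$. These give
\begin{equation}
h_{ab}\pounds_\xi p^{ab}=2\sqrt h\,(\pounds_\xi K-NK_{ab}K^{ab})=2\sqrt h\,(NR_{ab}u^au^b-D^2N).
\end{equation}
By Gauss's theorem, the difference between the two sides of \eq{law} is therefore $\int_\mathcal{V}d^3x\sqrt h\,\Delta[t]$, where
\begin{equation}
\Delta[t]=\frac{N^3}{4\pi}E^{ab}\partial_at\,\partial_bt,\qquad E_{ab}\equiv R_{ab}-8\pi\bar T_{ab}.
\label{res}
\end{equation}
So a foliation obeys the law exactly when $\Delta[t]=0$. This much is a restatement of \cite{tp}. The tensor $E_{ab}$ is related by trace reversal, which is invertible, to
\begin{equation}
X_{ab}\equiv G_{ab}-8\pi T_{ab}=E_{ab}-\tfrac12g_{ab}E^c_c,\qquad \nabla_aX^{ab}=0.
\label{cons}
\end{equation}
Conversely, any conserved $X_{ab}$ arises in this way from the conserved source $T_{ab}=(G_{ab}-X_{ab})/8\pi$. We have to decide when \eq{cons} and the equations $\Delta[t_I]=0$ force $X_{ab}=0$.

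Fix an event $p$ and coordinates around it. The $s$-\textit{jet} of a function is its Taylor polynomial of degree $s$ at $p$, which has $n_s=\binom{s+4}{4}$ coefficients. I write $f\equiv_s0$ when this jet vanishes. Let us say that the $s$-jet of a tensor $E^{ab}$, with $E(p)\ne0$, \textit{escapes} the function $t$ if
\begin{equation}
\begin{split}
&\text{(i)}\quad E^{ab}\partial_at\,\partial_bt\equiv_s0\ \text{ and }\ E^{ab}\partial_bt\neq0\text{ at }p,\quad\text{or}\\
&\text{(ii)}\quad E^{ab}\partial_bt\equiv_s0 .
\end{split}
\label{escape}
\end{equation}
These conditions involve the $(s+1)$-jet of $t$, and are unchanged if $E$ is multiplied by a non-zero constant. Both (A) and (C) follow from this counting lemma:

\medskip
\noindent\textit{Consider a family of such $s$-jets $E$, smoothly parametrized by a manifold of dimension $d<kn_s$. The $k$-tuples of $(s+1)$-jets $(t_1,\dots,t_k)$ for which some member of the family escapes all $k$ functions lie in a countable union of compact sets of measure zero.}
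\medskip

To prove it, note that if a vector field $Y$ is non-zero at $p$, the equation $Y^b\partial_bf=\phi$ can be solved order by order for any $\phi$. Thus $f\mapsto Y^b\partial_bf$ maps the $(s+1)$-jets onto the $s$-jets. In case (i), the linearization in $t$ of the equation is of this form, with $Y^b=2E^{ab}\partial_at$. In case (ii), keep only one value of the index $a$ for which $Y^b=E^{ab}$ is non-zero at $p$; the equation is then of this form itself. In both cases we have $n_s$ independent conditions on the jet of $t$. Now fix one of these finitely many alternatives for each $t_I$. By the implicit function theorem, the parameters of $E$ and the jets of $t_1,\dots,t_k$ which satisfy the conditions form a manifold of dimension
\begin{equation}
d+k(n_{s+1}-n_s)<kn_{s+1}.
\end{equation}
Its projection to the $kn_{s+1}$-dimensional space of jets of $(t_1,\dots,t_k)$ has measure zero. It is a countable union of compact sets because the manifold is. This proves the lemma.

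The $k$-tuples of functions whose jets at $p$ avoid a given compact set of measure zero form an open set. This set is dense, since we may add small polynomials multiplied by a cutoff. Fix once and for all a countable dense set $\mathcal P$ of events. It follows that \textit{generic functions avoid the exceptional jets of the lemma at every $p\in\mathcal P$.}

We can now prove (A). The equation $\nabla_aX^{ab}=f^b$ determines $\partial_0X^{0b}$ in terms of $f^b$, $X$ and the spatial derivatives of $X$, so it too can be solved order by order for any $f^b$. Hence $\nabla_aX^{ab}\equiv_{s-1}0$ imposes $4n_{s-1}$ independent conditions on the $s$-jet of $X$. For $s=12$, the jets which satisfy them form a vector space of dimension
\begin{equation}
10\,n_{12}-4\,n_{11}=10\times1820-4\times1365=7\times1820=7\,n_{12}.
\label{count}
\end{equation}
Take the unit sphere in this space and keep the jets with $X(p)\neq0$. The corresponding $E$ form a family of dimension $7n_{12}-1$, so the lemma applies with $k=7$.

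It remains to deal with the possibility that $E(p)\neq0$ vanishes as a quadratic form on all seven gradients and has one of them, say $dt_7$, in its kernel. Then $E(p)$ defines a non-zero quadratic form on the three-dimensional space of covectors modulo $dt_7$. The other six gradients give six points on a conic. This is a non-trivial algebraic condition, so generic functions avoid it too, for all seven labels and all $p\in\mathcal P$. Any remaining jet with $E(p)\neq0$ and vanishing residuals would escape all seven functions in the sense (i), which is excluded. Thus, for generic $t_1,\dots,t_7$ and every $p\in\mathcal P$,
\begin{equation}
\nabla_aX^{ab}\equiv_{11}0\quad\text{and}\quad\Delta[t_I]\equiv_{12}0\ \ (I=1,\dots,7)\qquad\Longrightarrow\qquad X(p)=0 .
\label{imp}
\end{equation}

The hypotheses of \eq{imp} are linear equations for the $12$-jet of $X$, with a matrix $\mathcal A(p)$ which depends smoothly on $p$. The conclusion says that the ten rows which extract $X(p)$ from the jet lie in the row space of $\mathcal A(p)$. Let $M_0$ be the open dense set on which the rank of $\mathcal A$ is locally constant. The row space varies smoothly there, so the inclusion extends from $\mathcal P\cap M_0$ to all of $M_0$. The coefficients which express it can be chosen smoothly in each chart, by using the pseudo-inverse of $\mathcal A$, and then patched with a partition of unity. This writes $X$ as a linear combination of derivatives of the $\Delta[t_I]$ and of $\nabla_aX^{ab}$. The latter vanish for conserved matter, and we obtain \eq{main}. If the seven foliations obey the law on an open set, then $X=0$ on a dense part of it, and so on all of it by continuity. The converse is clear from \eq{res}. This completes the proof of (A).

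The seven foliations can be arbitrarily close to a single given one, and locally they are easy to describe. In a small coordinate patch, add to a given time function seven small polynomials of degree at most $13$. At each event the coefficients of these polynomials parametrize the $13$-jets, so \textit{almost every choice of coefficients works}. In particular, (A) is available with analytic foliations in an analytic patch. Genericity cannot simply be dropped: any nine inertial foliations of flat spacetime fail to detect some constant $E^{ab}\neq0$.

The proof of (C) is shorter. Let $\psi$ have $q$ components, and let $E^{ab}$ involve at most $l$ derivatives of $\psi$. The evolution equation expresses the $s$-jet of $E$ at $p$ as a smooth function of the $(s+l)$-jet of $\psi$ on the surface $x^0=x^0(p)$. The number of parameters is
\begin{equation}
d=q\binom{s+l+3}{3},
\end{equation}
which grows as $s^3$ and is therefore less than $n_s$ for large $s$. By the lemma with $k=1$, we can take $t$ such that no solution escapes it at any event of $\mathcal P$. Suppose that a solution obeys the law and has $E\neq0$ throughout some open set. Either $E^{ab}\partial_bt\neq0$ on a non-empty open subset, or $E^{ab}\partial_bt=0$ on the whole set. At some event of $\mathcal P$ we then have case (i) or case (ii) of \eq{escape}, a contradiction. Hence $E=0$, which proves (C). Wave equations take the assumed form when derivatives are included among the fields, and constraints on the initial data only reduce the set of solutions. Any gauge freedom must be fixed before $t$ is chosen.

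I now turn to (B), starting with the easier case of five or fewer foliations. Here I use a form of the adjoint argument in \cite{gromov}: \textit{a homogeneous linear first-order system with smooth coefficients, and with more unknowns than equations, has a non-zero solution with compact support in any given non-empty open set.} Write the system as $P\phi=0$, with $q$ unknowns and $q'<q$ equations, and let $P^*$ be the formal adjoint. We look for a row $S$ of $q$ operators of order $r$ with $SP^*=0$. No derivative falls on the coefficients of $S$, so this is a homogeneous algebraic system of $q'n_{r+1}$ linear equations in $qn_r$ unknowns. For large $r$ the unknowns are more numerous. On a smaller open set, where the rank is constant, there is a smooth solution $S\neq0$. Then $PS^*=0$, and $\phi=S^*f$ is the required solution for a suitable test function $f$.

With five foliations we have $4+5$ equations for the ten components of $X$. So there is a conserved source for which all five obey the law exactly, while Einstein's equations fail somewhere in $U$. The same conclusion holds for six foliations if the tensors $u_I\otimes u_I$ are linearly dependent throughout $U$. Indeed, on a smaller open set five of the conditions then imply the sixth.

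We may therefore choose $p\in U$ at which the six $u_I\otimes u_I$ are independent. In terms of $X$, the six conditions $\Delta[t_I]=0$ read
\begin{equation}
w_{I\,ab}X^{ab}=0,\qquad w_{I\,ab}\equiv g_{ab}+2u_{Ia}u_{Ib},
\label{wdef}
\end{equation}
and each $w_I$ is \textit{positive definite}. Their solutions form a four-dimensional space $V$ at each event near $p$, so conservation gives four equations for four unknowns. This alone proves nothing, because a square system can have only the zero solution if its principal part is degenerate. The essential point is that this degeneracy never occurs:
\begin{equation}
\textit{for some covector $\zeta$ at $p$, the map $X^{ab}\mapsto X^{ab}\zeta_b$ is injective on $V$.}
\label{nondeg}
\end{equation}

To prove this, regard the elements of $V$ as quadratic forms in $\zeta$, and tangent vectors as linear forms in $\zeta$. By \eq{wdef}, no non-zero element of $V$ is semi-definite. So none has rank one, and each element of rank two is a product of two real linear forms. Suppose that \eq{nondeg} is false. Then every $\zeta$ lies in the kernel of some non-zero element of $V$; equivalently, a basis of $V$ has identically vanishing Jacobian. I claim that one of the following must hold:
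\begin{itemize}
\item[(I)] $V$ consists of symmetric tensors on a three-dimensional subspace $H$ of the tangent space.
\item[(II)] $V$ is spanned by the products $\fa\fb$ with $\fa\in A$ and $\fb\in B$, where $A$ and $B$ are complementary two-planes.
\end{itemize}
This can be read off from the classification of de Bondt and Sun \cite{bs}, but here is a direct argument.

The rank loci in the projective space of $V$ are semi-algebraic, so we can divide this three-dimensional space into finitely many manifolds of constant rank. Over each of them the kernels form a vector bundle, and these kernels cover all $\zeta$. By Sard's theorem, the map from one of the bundles to $\zeta$-space is a submersion at some point. The base of this bundle cannot be three-dimensional. If it were, differentiating $X^{ab}\zeta_b=0$ and contracting with $\zeta_a$ would show that every form in $V$ vanishes on the image, which contains an open set. Since kernels have dimension at most two, the base is a surface of forms of rank two.

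Write these forms locally as $X(z)=\fa(z)\fb(z)$ with $z=(z^1,z^2)$, and let subscripts denote $z$-derivatives at the chosen point $(0,\zeta_0)$. The bundle is defined by $\fa(z)(\zeta)=\fb(z)(\zeta)=0$. The submersion property says that the $2\times2$ matrix with rows $\fa_i(\zeta_0)$ and $\fb_i(\zeta_0)$ is invertible. After a linear change of $z$,
\begin{equation}
\fa_1(\zeta_0)=\fb_2(\zeta_0)=1,\qquad \fa_2(\zeta_0)=\fb_1(\zeta_0)=0 .
\end{equation}
The forms $X,X_1,X_2$ are independent and vanish on the plane $\Pi=\{\fa=\fb=0\}$, whereas $X_{12}(\zeta_0)=1$. These four forms are thus a basis of $V$, and any element of $V$ which vanishes at $\zeta_0$ vanishes on $\Pi$. Apply this to $X_{11}$ and $X_{22}$, whose restrictions to $\Pi$ are $2\fa_1\fb_1$ and $2\fa_2\fb_2$. We find that $\fb_1$ and $\fa_2$ vanish on $\Pi$, so they are combinations of $\fa$ and $\fb$. Putting $\fc=\fa_1$ and $\fd=\fb_2$, we obtain the basis
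\begin{equation}
q_1=\fa\fb,\qquad q_2=\fb\fc+\mu\fa^2,\qquad q_3=\fa\fd+\nu\fb^2,\qquad q_4=\fc\fd+\cdots,
\end{equation}
where $\mu,\nu$ are constants and each omitted term has a factor $\fa$ or $\fb$.

If $\fa,\fb,\fc,\fd$ are dependent, then $\fd$ is $\fc$ plus a combination of $\fa$ and $\fb$. The Jacobian of $(q_1,q_2,q_3)$ with respect to $(\fa,\fb,\fc)$ contains the term $2\fa\fb\fc$ and so is not zero. The full Jacobian can then vanish only if $q_4$ is independent of the fourth coordinate, which is case (I). If $\fa,\fb,\fc,\fd$ are independent, use them as coordinates. Where $\fa\fb\neq0$, the forms $q_1,q_2,q_3$ have independent differentials and are annihilated by
\begin{equation}
v=\fa\,\partial_\fa-\fb\,\partial_\fb+\Big(\fc-\frac{2\mu\fa^2}{\fb}\Big)\partial_\fc-\Big(\fd-\frac{2\nu\fb^2}{\fa}\Big)\partial_\fd .
\end{equation}
The vanishing Jacobian gives $v(q_4)=0$. The poles of $v(q_4)$ at $\fb=0$ and $\fa=0$ are absent only if $\mu=\nu=0$. Then $q_4$ must be a combination of $\fa\fb,\fb\fc,\fa\fd,\fc\fd$. This is case (II), with $A$ spanned by $\fa,\fc$ and $B$ by $\fb,\fd$.

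I next show that both cases force the six $u_I$ into one two-plane. This is a contradiction, since the $u_I\otimes u_I$ would then span at most three dimensions. In case (II), \eq{wdef} says that $2(u_I\cdot\fa)(u_I\cdot\fb)=-g(\fa,\fb)$ for all $\fa\in A$ and $\fb\in B$. If the right side is not identically zero, it fixes the restrictions of $u_I$ to $A$ and to $B$, each up to a factor, independently of $I$. So the $u_I$ lie in a two-plane. If the right side is identically zero, then $A$ and $B$ are orthogonal complements and each $u_I$ lies in one of them. Only one of the two contains timelike vectors, and the conclusion is the same.

In case (I), let $\gamma$ be the restriction of $g$ to $H$, and $y_I$ the restriction of the covector $u_I$. The positive definite forms $\gamma+2y_I^2$ annihilate a four-dimensional subspace of the six-dimensional space of symmetric tensors on $H$. Hence any three of them, which I label $1,2,3$, satisfy a non-trivial relation $\sum c_I(\gamma+2y_I^2)=0$. Suppose that $\sum c_I\neq0$, and normalize this sum to $1$, so that
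\begin{equation}
\gamma=-2\,(c_1y_1^2+c_2y_2^2+c_3y_3^2).
\end{equation}
If two coefficients, say $c_2$ and $c_3$, are positive, then $\gamma\le0$ on $\ker y_1$. This is impossible because $\ker y_1$ is a non-zero spacelike subspace. If only $c_1$ is positive, then $c_1\geq1$, and $\gamma+2y_1^2\le0$ on the non-zero subspace $\ker y_2\cap\ker y_3$. This contradicts positivity. Thus $\sum c_I=0$ and $\sum c_Iy_I^2=0$ for every triple, so all six squares $y_I^2$ lie on one affine line.

Now $y_I$ fixes $u_I$ up to a multiple of the normal to $H$, and a line contains at most two unit timelike vectors. The $u_I$ are pairwise non-parallel, so at least three of the six squares are distinct. But a point between, or beyond, the squares of two independent linear forms has rank two. The line therefore consists of multiples of a single square, and all the $y_I$ are multiples of one form. The $u_I$ again lie in a two-plane, and \eq{nondeg} is proved.

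Choose a coordinate whose gradient at $p$ is $\zeta$, and expand $X$ in a local basis of $V$. By \eq{nondeg}, the equation $\nabla_aX^{ab}=0$ can be solved for the derivatives of the four components along this coordinate. In the analytic case, the Cauchy-Kovalevskaya theorem gives a solution with $X(p)\neq0$, and the six foliations obey the law exactly. In the smooth case, the same recursion gives a formal power series. By Borel's lemma, there is then a smooth $X$ with values in $V$ and $X(p)\neq0$, whose divergence $f^b$ vanishes to infinite order at $p$.

To restore exact conservation, take Gaussian normal coordinates based on a spacelike surface $x^0=0$ through $p$. Solve $\nabla_aY^{ab}=f^b$ for a symmetric $Y$ with $Y^{\alpha\beta}=0$ everywhere and $Y^{0b}=0$ at $x^0=0$. These are linear ordinary differential equations along the normals, first for $Y^{0\beta}$ and then for $Y^{00}$. Their solution vanishes to infinite order at $p$, because its Taylor series obeys the homogeneous recursion with zero data. So $X-Y$ is conserved, is non-zero at $p$, and has six residuals which vanish to infinite order there. This completes the proof of (B).

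A comment is needed on the regions used in \eq{law}. The quantity $Nr_\alpha a^\alpha/2\pi$ in \eq{energies} is, up to sign, the Davies-Unruh temperature when the boundary is a surface of constant $N$, which is the case emphasized in \cite{tp}. This interpretation survives localization. It is enough to test the law on short tubes of acceleration field lines, closed by two caps of constant $N$, since the side walls contribute nothing. (Where the acceleration vanishes on an open set, every boundary has constant $N$.)

The side walls, however, cannot be dispensed with. \textit{If $k$ foliations all have non-zero acceleration at some event, then, however large $k$ is, the law for regions bounded entirely by surfaces of constant lapse does not imply Einstein's equations.} Near that event, complete $t_I$ and $N_I$ to coordinates $(t_I,N_I,\theta_I,\varphi_I)$, and consider the system
\begin{equation}
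\nabla_aX^{ab}=0,\qquad\sqrt{h_I}\,\Delta[t_I]=\frac{\partial f_I}{\partial\theta_I}\quad(I=1,\dots,k).
\end{equation}
It has $4+k$ equations for the $10+k$ unknowns $(X,f_I)$, and hence a non-zero solution with compact support. We must have $X\neq0$, since otherwise compact support would force $f_I=0$ as well. Yet $\Delta[t_I]$ integrates to zero over every region in question, because $\partial/\partial\theta_I$ is tangent to its boundary.

Finally, consider Lanczos-Lovelock gravity in $D\geq4$ dimensions, with Lagrangian $L$. Put $P^{abcd}=\partial L/\partial R_{abcd}$ and $\mathcal R^{ab}=P^{aijk}R^b{}_{ijk}$. The field equations are the vanishing of the conserved tensor $X_{ab}=\mathcal R_{ab}-\frac12g_{ab}L-8\pi T_{ab}$. The holographic law of \cite{cp} is obtained by integrating the identity (Eq.~(65) there)
\begin{equation}
2u_aP_i{}^{jka}\pounds_\xi\Gamma^i_{jk}=D_\alpha(2N\chi^\alpha)-2N\mathcal R_{ab}u^au^b,\qquad\chi^a=-2P^{abcd}u_bu_da_c,
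\end{equation}
after replacing $\mathcal R_{ab}$ by $8\pi\bar T_{ab}$. For a single term of order $m<D/2$, one has $\bar T_{ab}=T_{ab}-g_{ab}T/(D-2m)$. For a sum of terms, I take $8\pi\bar T_{ab}=8\pi T_{ab}+\frac12g_{ab}L$. In both cases the residual is a nowhere vanishing multiple of $E^{ab}\partial_at\,\partial_bt$, where $E_{ab}=\mathcal R_{ab}-8\pi\bar T_{ab}$. Moreover
\begin{equation}
X_{ab}=E_{ab}-\beta\, g_{ab}E^c_c ,
\end{equation}
with $\beta=1/2m$ in the first case (since $\mathcal R^c_c=mL$) and $\beta=0$ in the second. This relation is invertible because $\beta D\neq1$.

We now have $n_s=\binom{s+D}{D}$ and $n_{s-1}/n_s=s/(s+D)$. For $s=D(D-1)$, \eq{count} becomes
\begin{equation}
\frac{D(D+1)}2\,n_s-D\,n_{s-1}=\left[\frac{D(D-1)}2+1\right]n_s .
\end{equation}
The conic is replaced by a quadric in $D-1$ variables through $D(D-1)/2$ points, which is again a non-trivial condition. The proof of (A) is otherwise unchanged. Thus \textit{$D(D-1)/2+1$ generic foliations reconstruct the Lanczos-Lovelock equations, through operators of order at most $D(D-1)$.} The proof of (C) is also unchanged.

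With fewer than $D(D-1)/2$ foliations the system is underdetermined, and there are violations with compact support. With exactly $D(D-1)/2$, consider a spacelike $\zeta$, and velocities $u_I$ orthogonal to it whose squares span the symmetric tensors on $\zeta^\perp$. The conditions $E^{ab}u_{Ia}u_{Ib}=0$ then give $E^{ab}=\zeta^av^b+v^a\zeta^b$ for some vector $v$, so that
\begin{equation}
X^{ab}\zeta_b=\zeta^2v^a+(1-2\beta)(v\cdot\zeta)\,\zeta^a .
\end{equation}
Since $\beta\neq1$, this vanishes only for $v=0$. Hence the determinant of the linear map $X\mapsto(E^{ab}u_{Ia}u_{Ib},\,X^{ab}\zeta_b)$, which is a polynomial in the $u_I$, is not identically zero. So \eq{nondeg}, and with it the conclusion of (B), holds for generic foliations. The number $D(D-1)/2+1$ is therefore the exact threshold for generic foliations in every dimension. I have ruled out \textit{exceptional} sets of $D(D-1)/2$ foliations only for Einstein's theory in $D=4$.

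The origin of these numbers is simple. A conserved violation of Einstein's equations contains six free functions of four variables, and each foliation imposes one condition. Six foliations leave only the freedom of data on a three-dimensional surface, and so does a deterministic evolution equation. A generic time function varies in four dimensions, and such data cannot be adjusted to escape it. One further family of observers then carries all the remaining content of the field equations.

\end{document}
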